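\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rmk}[equation]{Remark}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Maass forms and root multiplicities]
{Maass Forms and Root Multiplicities of \\ hyperbolic Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B67; Secondary 11F22, 11F41, 11F72}

\begin{abstract}
In this paper, we relate automorphic forms to the root multiplicities of a symmetric hyperbolic Kac-Moody algebra itself, without automorphic correction. We prove that the multiplicities are not modular, even asymptotically. They do not agree up to subexponential factors with the Fourier coefficients or the product exponents of any meromorphic automorphic form on the associated tube domain, and every open cone of imaginary roots contains roots of equal norm with exponentially different multiplicities. We then show that their growth is controlled by Maass forms. The first odd Maass form of the Weyl group gives an explicit constant $\kappa$, which lies strictly between the least and the greatest growth rate. For the rank $2$ algebra $\mathcal H(3)$, every growth rate equals $\kappa$ up to a relative error of $3\cdot 10^{-5}$.
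\end{abstract}

\maketitle

\section*{Introduction}

The denominator function of an affine Kac-Moody algebra is a Jacobi form, and the weight multiplicities of its integrable highest weight modules are coefficients of modular forms \cite{KP}. Since the work of Lepowsky and Moody \cite{LM} and of Feingold and Frenkel \cite{FF}, it has been hoped that modular forms also describe the root multiplicities $m(\alpha)$ of hyperbolic Kac-Moody algebras. For $A_1^{++}$, the multiplicity of a root of level one is the partition number $p(1-(\alpha,\alpha)/2)$, and at level two it differs from this number only slightly \cite{FF}. Frenkel \cite{Fr} conjectured an upper bound of this shape in general. The bound fails for $E_{10}$ \cite{KMW}, and a computer-assisted proof for $A_1^{++}$ was given recently by Legros \cite{Le}. For the rank $2$ algebras $\mathcal H(a)$, the relation between multiplicity and norm was studied by Kang and Melville \cite{KM}.

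The usual way to bring in automorphic forms is to enlarge the algebra to an {\em automorphic correction}, following Borcherds \cite{Bo2}, Gritsenko and Nikulin \cite{GN} and Niemann \cite{Ni}. Kim and Lee \cite{KL2} and Kim, Lee and Zhang \cite{KLZ} did this for $\mathcal H(a)$, $a=3,4,5,6,11,66$, using Hilbert modular forms. The exponents in these corrections are Fourier coefficients of weakly holomorphic modular forms, and their size is known from the circle method \cite{KL1,KLZ}.

These results describe the enlarged algebra. Closed formulas and bounds for $m(\alpha)$ itself are the first open problems in the survey \cite{CFL}. To our knowledge, it was not known whether some better choice of modular form could give $m(\alpha)$, at least to leading exponential order. Nor was it known why $m(\alpha)$ is so nearly a function of the norm.

In this paper, we address both questions. Put $|\alpha|=\sqrt{-(\alpha,\alpha)}$. Inside the light cone we have $\log m(\alpha)=\psi(\alpha)+o(|\alpha|)$, where $\psi$ is the concave homogeneous function of Kac and Peterson. Our first main result (Theorem \ref{nonmodular}) says that, {\em for every symmetric hyperbolic Kac-Moody algebra, $\psi$ is not an algebraic function on any open cone, and no meromorphic automorphic form on the tube domain has Fourier coefficients or product exponents equal to $m(\alpha)$ up to subexponential factors.} There is no restriction on the weight, the level or the divisor of the form. In particular, no function of the norm and of a residue class gives the root multiplicities, even asymptotically.

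Our second main result (Theorem \ref{comparison}) relates $\psi$ to automorphic forms of another kind. Let $n$ be the rank, let $\rho$ be the Weyl vector, and let $(n-2)^2/4+t_1^2$ be the least eigenvalue of an odd Maass form for the Weyl group. Let $x_1$ be the largest positive zero of the Bessel function $K_{it_1}$. Then
\[
\inf_\alpha \frac{\psi(\alpha)}{|\alpha|}\ <\ \kappa\ <\ \sup_\alpha \frac{\psi(\alpha)}{|\alpha|},
\qquad\text{where }\ \kappa=\frac{x_1}{|\rho|}.
\]
For $\mathcal H(3)$, both outer terms equal $\kappa$ up to a relative error of $3\cdot 10^{-5}$. For $A_1^{++}$, the first Maass cusp form of $SL_2(\mathbb Z)$ gives $\kappa=1.794\ldots$, while the partition function gives $\pi/\sqrt3=1.813\ldots$.

After fixing notations in Section \ref{Notations}, we expand the denominator function in Maass forms in Section \ref{sec-Maass}. These forms were studied by Kleinschmidt, Koehn and Nicolai \cite{KKN} in connection with the massless wave equation of quantum cosmology. In Section \ref{sec-Growth}, we describe $\psi$ by a real hypersurface $\Sigma$ on which the denominator function vanishes. In Section \ref{sec-Aut}, we show that $\Sigma$ lies in no algebraic or automorphic divisor. Section \ref{sec-First} contains the comparison with $\kappa$, which is an analogue of Sturm's separation theorem for the Klein-Gordon equation. In Section \ref{sec-Asym}, we give explicit estimates.

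The two main theorems hold for all symmetrizable hyperbolic matrices, except the finitely many of compact type and rank at least $3$, none of which is symmetric. For these we prove only the inequalities above with $\le$ in place of $<$. We do not construct new automorphic corrections. Decimal values of Bessel zeros appear only as illustrations and are not used in the proofs of the theorems.

\section{Notations}\label{Notations}

Let $\mathfrak g$ be the Kac-Moody algebra of a symmetrizable generalized Cartan matrix of hyperbolic type and size $n\ge2$. We write $\alpha_1,\dots,\alpha_n$ for the simple roots, $Q$ for the root lattice, $W$ for the Weyl group, $\Delta^+=\Delta^+_{\rm re}\cup\Delta^+_{\rm im}$ for the positive roots, and $m(\alpha)=\dim\mathfrak g_\alpha$. The invariant form $(\cdot,\cdot)$ on $V=Q\otimes\mathbb R$ is taken rational on $Q$ and positive on real roots. It has signature $(n-1,1)$. In the symmetric case we take $(\alpha_i,\alpha_i)=2$.

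We put $\la x,y\ra=-(x,y)$ and $|y|=\la y,y\ra^{1/2}$. The gradient $\nabla$ and the wave operator $\Box$ refer to $\la\cdot,\cdot\ra$. Let $V^+$ be the component of $\{\la y,y\ra>0\}$ whose closure contains $\Delta^+_{\rm im}$. We have $\la x,y\ra\ge|x||y|$ on $V^+$. Set
\[
X=\{u\in V^+:|u|=1\},\qquad \mathfrak D=\{y\in V:\la\alpha_i,y\ra\ge0\text{ for all }i\},\qquad P=X\cap\mathfrak D .
\]
Then $X$ is the hyperbolic space of dimension $n-1$, and $P$ is a simplex of finite volume and a fundamental domain for $W$. The group $W$ acts irreducibly on $V$, and its Zariski closure contains $SO(V)$. We recall from \cite[\S\S1.3, 5.7, 5.10]{Kac} that
\[
\Delta^+_{\rm im}=(Q\cap\overline{V^+})\setminus\{0\},\qquad m(\alpha)\le n^{\hgt\alpha},
\]
and that isotropic roots are conjugate to roots of affine subalgebras, so that their multiplicities are bounded. They span the cusps of $W$. We shall often assume:
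\begin{equation}\label{star}
n=2,\ \text{ or }\ P\text{ is not compact.}
\end{equation}
By the classification of compact hyperbolic Coxeter simplices, this excludes finitely many matrices and no symmetric one.

Define $\rho$ by $\la\rho,\alpha_i\ra=(\alpha_i,\alpha_i)/2$. It lies in the interior of $\mathfrak D$, and we put $\hat\rho=\rho/|\rho|$. For $z$ in the tube domain $\mathcal T=V^++iV$, write $q^\beta=e^{-\la\beta,z\ra}$. The denominator function is
\begin{equation}\label{den}
D(z)=\sum_{w\in W}\det(w)\,q^{w\rho}=q^\rho\prod_{\alpha\in\Delta^+}(1-q^\alpha)^{m(\alpha)} .
\end{equation}
The sum converges absolutely on $\mathcal T$, and the product converges when all $\operatorname{Re}\la\alpha_i,z\ra$ are large. From the sum we get the Klein-Gordon equation
\begin{equation}\label{KG}
\Box D=|\rho|^2D .
\end{equation}

Automorphic forms on $\mathcal T$ are understood as in \cite[\S5.1]{KLZ}. We take a lattice $M$ of full rank in $Q\otimes\mathbb Q$ and let $L$ be the sum of $M$ and a rescaled hyperbolic plane. The group $O^+_L$ acts on $V+iV^+$, which we identify with $\mathcal T$ through $z\mapsto iz/2\pi$. An {\em automorphic form} is a nonzero meromorphic modular form, of any weight and multiplier system, for a subgroup of finite index in some $O_L^+$. For $n=2$ the lattice $Q$ is anisotropic, and these are Hilbert modular forms.

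In all cases the boundary of the Baily-Borel compactification \cite{BB} has codimension at least $2$. By the theorems of Remmert-Stein and Chow, the divisor of an automorphic form is therefore the preimage of an algebraic divisor. In particular, it is contained in the zero set of a holomorphic automorphic form with trivial multiplier system.

\section{Maass Forms on the Weyl Chamber}\label{sec-Maass}

We call a function $\phi$ on $X$ {\em odd} if $\phi(wu)=\det(w)\phi(u)$ for $w\in W$. Each cusp is fixed by a reflection, so the constant terms of an odd function vanish. Hence the Laplacian has discrete spectrum on odd functions. Let $\phi_1,\phi_2,\dots$ be a real orthonormal basis of $L^2(P)$ consisting of odd Maass cusp forms, that is, of Dirichlet eigenfunctions of $P$. They are bounded. We write their eigenvalues, in increasing order, as
\[
\sigma^2+t_j^2,\qquad \sigma=\frac{n-2}2 .
\]
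We may assume that $\phi_1>0$ in the interior of $P$. The extension of $\phi_1|_P$ by zero is a test function on $X$, and the bottom $\sigma^2$ of the spectrum of $X$ is not an eigenvalue. So we may take all $t_j>0$ (compare \cite{KKN}).

The orbit $W\hat\rho$ is uniformly discrete, so a ball of radius $s$ in $X$ contains $O(e^{ns})$ of its points, uniformly in the center. Consequently, for each $r_0>0$,
\begin{equation}\label{decay}
|D(ru)|+|\partial_rD(ru)|+|d_uD(ru)|=O(e^{-r|\rho|/2})\qquad(r\ge r_0,\ u\in X).
\end{equation}

\begin{Prop}\label{expansion}
Let $r>0$ and $x=r|\rho|$. In $L^2(P)$ we have
\[
D(ru)=2\Big(\frac{2\pi}{x}\Big)^{\sigma}\sum_{j\ge1}K_{it_j}(x)\,\phi_j(\hat\rho)\,\phi_j(u).
\]
\end{Prop}

\begin{proof}
Unfolding gives $\int_PD(ru)\phi_j(u)\,du=\int_Xe^{-x\la\hat\rho,u\ra}\phi_j(u)\,du$. By Selberg's principle \cite{Se}, this is $\phi_j(\hat\rho)$ times a factor which can be computed with any eigenfunction of the same eigenvalue. We use upper half space coordinates $(\xi,h)\in\mathbb R^{n-2}\times\mathbb R_{>0}$ with $\hat\rho=(0,1)$, and the eigenfunction $h^{\sigma+it_j}$. The factor is
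\[
\iint e^{-x(\|\xi\|^2+h^2+1)/2h}\,h^{\sigma+it_j}\,\frac{d\xi\,dh}{h^{n-1}}
=2\Big(\frac{2\pi}x\Big)^\sigma K_{it_j}(x). \qedhere
\]
\end{proof}

We recall some facts on Bessel functions \cite[Chapter 10]{DLMF}. For $\nu>0$, the function $K_{i\nu}(x)$ is positive for large $x$ and has infinitely many positive zeros, all simple. We put
\begin{equation}\label{kappa}
\kappa=x_1/|\rho|,\qquad x_1=\text{the largest positive zero of }K_{it_1}.
\end{equation}
Let $A_\nu(x)=|\Gamma(1+i\nu)I_{i\nu}(x)|$, and let $\vartheta_\nu(x)$ be a continuous argument of $I_{i\nu}(x)$. The connection formula, the Wronskian and the series for $I_{i\nu}I_{-i\nu}$ give
\begin{gather}
K_{i\nu}(x)=-\sqrt{\frac{\pi}{\nu\sinh\pi\nu}}\;A_\nu(x)\sin\vartheta_\nu(x),\qquad
x\,\vartheta_\nu'(x)=\frac{\nu}{A_\nu(x)^2},\label{polar}\\
A_\nu(x)^2=\sum_{k\ge0}\binom{2k}k\frac{(x/2)^{2k}}{(1+\nu^2)(4+\nu^2)\cdots(k^2+\nu^2)} .\label{amp}
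\end{gather}
For fixed $x$ and $\nu\to\infty$, the series for $I_{i\nu}$ and Stirling's formula give
\begin{equation}\label{phase}
\vartheta_\nu(x)\equiv-\nu\log\frac{2\nu}{ex}-\frac\pi4+O(1/\nu)\pmod{2\pi}.
\end{equation}

\section{Growth of Root Multiplicities}\label{sec-Growth}

\subsection{The boundary of the domain of convergence}
Real roots have bounded norm, so the product $R=q^\rho\prod_{\alpha\in\Delta^+_{\rm re}}(1-q^\alpha)$ converges on $\mathcal T$. It has simple zeros along the hyperplanes $q^\alpha=1$. On such a hyperplane the terms $w$ and $r_\alpha w$ of \eqref{den} cancel, where $r_\alpha$ is the reflection in $\alpha$. Thus $G=D/R$ is holomorphic on $\mathcal T$. Its Fourier series converges absolutely on $\mathcal T$, and it is the formal expansion of
\[
\prod_{\alpha\in\Delta^+_{\rm im}}(1-q^\alpha)^{m(\alpha)}=\exp\Big(-\sum_{\beta\in\Delta^+_{\rm im}}c(\beta)q^\beta\Big),
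\qquad c(\beta)=\sum_{k\ge1}\frac{m(\beta/k)}k .
\]
In particular $G$ is $W$-invariant. Let $v\in\overline{V^+}$ be nonzero and isotropic. Then $\la\beta,v\ra>0$ for $\beta\in\overline{V^+}\setminus\mathbb Rv$. By dominated convergence we have, locally uniformly in $y\in V^+$,
\begin{equation}\label{limit}
\lim_{s\to\infty}G(y+sv)=\prod_{\alpha\in\Delta^+_{\rm im}\cap\mathbb Rv}(1-e^{-\la\alpha,y\ra})^{m(\alpha)}>0 .
\end{equation}

Let $\Omega$ be the interior of the set of $y\in V$ at which $\sum_{\alpha\in\Delta^+_{\rm im}}m(\alpha)e^{-\la\alpha,y\ra}$ converges. It is a nonempty convex $W$-invariant subset of $V^+$, and $\overline\Omega+V^+\subset\Omega$. It does not change if we replace $m$ by $c$. The function $G$ is positive on $\Omega$ and has no zero on $\Omega+iV$. We set
\[
\Sigma=\partial\Omega\cap V^+ .
\]
The use of hyperbolic polynomials in the next proof follows Baryshnikov and Pemantle \cite{BP}.

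\begin{Lem}\label{wall}
(1) The function $G$ vanishes on $\Sigma$. For each $u\in X$ there is a unique $r(u)>0$ with $r(u)u\in\Sigma$.

(2) If $y\in\Sigma$ and $0\ne v\in\overline{V^+}$, then $y+v\in\Omega$.

(3) If $y\in\Sigma$, then $\nabla G(y)\in V^+$. Hence $r$ is real analytic, and $\Sigma$ is a connected real analytic hypersurface.
\end{Lem}

\begin{proof}
(1) For $y\in\Sigma$, the Dirichlet series $-\log G(sy)=\sum c(\beta)e^{-s\la\beta,y\ra}$ has positive coefficients and abscissa of convergence $1$. By Landau's theorem it is singular at $s=1$, so $G(y)=0$.

Since $K_{it_1}$ takes negative values, Proposition \ref{expansion} shows that $D$ is negative somewhere on $\mathfrak D\cap V^+$. But $D=RG\ge0$ on $\mathfrak D\cap\Omega$. Thus $\Omega\ne V^+$, and so $0\notin\overline\Omega$. The second claim now follows from $\overline\Omega+V^+\subset\Omega$.

(2) We may assume that $v$ is isotropic. The points $y+sv$, $s>0$, lie in $\Omega\cup\Sigma$. By (1) and \eqref{limit}, they lie in $\Omega$ for large $s$, and by convexity for all $s>0$.

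(3) Let $H$ be the lowest homogeneous term of the Taylor series of $G$ at $y$, and let $k\ge1$ be its degree. By (2), the open convex cone $C=\mathbb R_{>0}(\Omega-y)$ contains $\overline{V^+}\setminus\{0\}$. We have $H(z)=\lim_{s\downarrow0}s^{-k}G(y+sz)$. By Hurwitz's theorem, $H$ has no zero on $C+iV$, and it is positive on $C$. So $H$ is a hyperbolic polynomial whose hyperbolicity cone contains $C$. If $k=1$, this says that $\nabla G(y)\in V^+$.

Suppose that $k\ge2$, and put $E=\partial_y^{k-2}H$, where $\partial_y$ is the derivative in the direction $y\in C$. Such a derivative of a hyperbolic polynomial is hyperbolic, with a hyperbolicity cone at least as large \cite{Ga}. Thus the quadratic form $E$ is positive on $C$ and has exactly one positive square.

Write $E(z)=\la Tz,z\ra$ with $T$ self-adjoint. Since $E>0$ on $\overline{V^+}\setminus\{0\}$, it attains a minimum on $X$, at an eigenvector $e$ of $T$ with positive eigenvalue. On the $T$-stable space $e^\perp$ we have $E\le0$, and $\la\cdot,\cdot\ra$ is negative definite. So all eigenvalues of $T$ are nonnegative, and $\operatorname{tr}T>0$.

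Let $S$ be the finite set of positive real roots orthogonal to $y$, and let $\Pi(z)=\prod_{\alpha\in S}\la\alpha,z\ra$. This is the skew polynomial of least degree for a finite reflection group, so $\Box\Pi=0$. The lowest term of $D$ at $y$ is a nonzero multiple of $\Pi H$, so \eqref{KG} gives $\Box(\Pi H)=0$. As $\partial_y\Pi=0$, we get $\Box(\Pi E)=0$. For $\alpha\in S$ the form $E$ is $r_\alpha$-invariant, so $T\alpha=\mu_\alpha\alpha$ with $\mu_\alpha\ge0$. Therefore
\[
\Box(\Pi E)=\Pi\,\Box E+2\la\nabla\Pi,\nabla E\ra=\Big(2\operatorname{tr}T+4\sum_{\alpha\in S}\mu_\alpha\Big)\Pi\ne0,
\]
a contradiction.
\end{proof}

\subsection{The growth function}
For $v\in V^+$, define
\[
\psi(v)=\inf_{y\in\Omega}\la v,y\ra .
\]
This function is concave, continuous and homogeneous of degree one. It is positive because $0\notin\overline\Omega$. The existence and concavity of the growth rate of root multiplicities go back to Kac and Peterson; see \cite{KP} and the exercises to \cite[Chapter 9]{Kac}. We prove the version that we need.

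\begin{Prop}\label{growth}
We have $\log m(\alpha)=\psi(\alpha)+o(|\alpha|)$ as $\alpha\to\infty$ in $Q\cap V^+$ with $\alpha/|\alpha|$ in a compact subset of $X$. Moreover, there is a constant $C$ such that $m(\alpha)\le(\hgt\alpha)^Ce^{\psi(\alpha)}$ for all $\alpha\in Q\cap V^+$.
\end{Prop}

\begin{proof}
Define $c(\beta)$ by the formula above for every sum $\beta$ of positive roots. Peterson's formula \cite[Exercises 11.11, 11.12]{Kac} reads
\[
\la\beta,\beta+2\rho\ra\,c(\beta)=\sum_{\beta'+\beta''=\beta}\la\beta',\beta''\ra\,c(\beta')c(\beta'').
\]
If $\beta\in\mathfrak D$, all terms are nonnegative. This is clear when $\beta'$ and $\beta''$ are imaginary. If $\beta'$ is a multiple of a positive real root, then $\la\beta',\beta''\ra=\la\beta',\beta\ra+(\beta',\beta')>0$.

Put $f=\log c\ge0$ on $Q\cap V^+$. Moving $\beta+\gamma$ into $\mathfrak D$ by $W$ does not increase its height. Keeping one term of Peterson's formula, we obtain
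\begin{equation}\label{super}
f(\beta+\gamma)\ge f(\beta)+f(\gamma)-C_0\log\hgt(\beta+\gamma)\qquad(\beta,\gamma\in Q\cap V^+).
\end{equation}
Splitting $k$ repeatedly into nearly equal halves gives
\begin{equation}\label{multiple}
f(k\beta)\ge k\big(f(\beta)-C\log\hgt\beta\big)\qquad(k\ge1).
\end{equation}

For $v\in V^+$, let $\tilde\psi(v)$ be the upper limit of $f(\alpha)/s$ as $s\to\infty$ and $\alpha/s\to v$. Clearly $\tilde\psi\le\psi$. We claim that it is a limit. Given $0<\epsilon<1$, choose $\beta$ and $s'$ such that
\[
v-(1-\epsilon)\beta/s'\in V^+,\qquad f(\beta)-C\log\hgt\beta\ge s'(\tilde\psi(v)-\epsilon).
\]
If $\alpha/s\to v$ and $k=\lfloor(1-\epsilon)s/s'\rfloor$, then eventually $\alpha-k\beta\in V^+$. So \eqref{super} and \eqref{multiple} give $\liminf f(\alpha)/s\ge(1-\epsilon)(\tilde\psi(v)-\epsilon)$, which proves the claim.

By \eqref{super}, $\tilde\psi$ is concave and homogeneous, so it is the infimum of its linear majorants. By \eqref{multiple}, $f(\beta)\le\tilde\psi(\beta)+C\log\hgt\beta$. Hence, if $\la\cdot,y\ra$ is such a majorant, then $y+V^+\subset\Omega$ and $y\in\overline\Omega$. It follows that $\tilde\psi=\psi$. Finally, $0\le c(\alpha)-m(\alpha)\le(\hgt\alpha)^{C+1}e^{\psi(\alpha)/2}$ and $\psi>0$, so we may replace $c$ by $m$.
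\end{proof}

\begin{Lem}\label{extrema}
We have $\overline\Omega\subset V^+$, so that $\Sigma=\partial\Omega$. Furthermore, $\inf_X\psi=\inf_Xr$ and $\sup_X\psi=\sup_Xr$.
\end{Lem}

\begin{proof}
Suppose that $y\in\overline\Omega$ is isotropic; we know that $y\ne0$. Then $y+\epsilon\rho\in\Omega$ and $|y+\epsilon\rho|\to0$ as $\epsilon\downarrow0$. So $r$ tends to $0$ along a geodesic ray ending at $y$. As $r$ is positive, continuous and $W$-invariant, this ray leaves every compact subset of $W\backslash X$. Thus $y$ is a multiple of an isotropic root $\delta\in\Delta^+$.

Fix $\beta\in Q\cap V^+$. Then $\psi(\beta+k\delta)\le\la\beta,y\ra$ for $k\ge0$, so $m(\beta+k\delta)$ grows polynomially by Proposition \ref{growth}. On the other hand, the spaces $\mathfrak g_{k\delta}$, $k\ne0$, generate an infinite Heisenberg algebra \cite[\S11.12]{Kac}. It acts on $\bigoplus_{k\in\mathbb Z}\mathfrak g_{\beta+k\delta}$ with nonzero central charge, and this grading is bounded below. A lowest vector generates a Fock space, so $m(\beta+k\delta)\ge p(k)$. This contradiction proves the first claim.

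For $u\in X$ we have $\inf_Xr\le\psi(u)\le r(u)$. Conversely, let $y=r(u)u$ and $v=\nabla G(y)/|\nabla G(y)|$. By convexity, $\psi(v)=\la v,y\ra\ge r(u)$.
\end{proof}

\section{Comparison with Automorphic Forms}\label{sec-Aut}

In this section, we show that $r$ is not constant and that no automorphic form vanishes on $\Sigma$. The two cases in \eqref{star} need different arguments.

\subsection{The noncompact case}
Assume that $P$ is not compact, so that $n\ge3$. Fix a positive isotropic root $\delta$.

\begin{Lem}\label{cusp}
Let $\delta'\in\overline{V^+}$ be a rational isotropic vector with $\la\delta,\delta'\ra=1$, such that $D(s\delta+\tau\delta')$ is not identically zero for $s,\tau>0$. Suppose that
\[
s(\tau)=b_1/\tau+b_0+O(e^{-\epsilon/\tau})\quad\text{as }\tau\downarrow0,\qquad b_1,\epsilon>0 .
\]
Then $D(s(\tau)\delta+\tau\delta')\ne0$ for all small $\tau>0$.
\end{Lem}

\begin{proof}
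Write $w\rho=\ell\delta'+k\delta+\xi$ with $\xi$ in the Euclidean space $\{\delta,\delta'\}^\perp$, of dimension $2\sigma$. Then $2\ell k=|\rho|^2+(\xi,\xi)$, and so
\[
D(s\delta+\tau\delta')=\sum_{\ell}e^{-\ell s-\tau|\rho|^2/2\ell}\sum_\xi\chi_\ell(\xi)\,e^{-\tau(\xi,\xi)/2\ell},\qquad \chi_\ell(\xi)\in\{0,\pm1\}.
\]
Here $\ell$ runs over the positive multiples of a fixed rational number, and $\xi$ over a fixed lattice. The stabilizer of $\delta$ in $W$ is an affine Weyl group. Its translations have determinant $1$ and act by $\xi\mapsto\xi+\ell\mu$, where $\mu$ runs over a rational lattice $\Lambda$ of full rank. Poisson summation over the cosets of $\ell\Lambda$ gives
\[
\tau^\sigma D(s\delta+\tau\delta')=\sum_{\ell,N}S_{\ell,N}\exp\Big(-\ell s-\frac N{\ell\tau}-\frac{\tau|\rho|^2}{2\ell}\Big).
\]
Here $N$ runs over the values of $2\pi^2(\mu,\mu)$ on the dual lattice of $\Lambda$. The constants $S_{\ell,N}$ grow polynomially, and they are not all zero.

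The number of pairs with $b_1\ell+N/\ell\le T$ is polynomially bounded in $T$. Let $\omega$ be the least value of $b_1\ell+N/\ell$ with $S_{\ell,N}\ne0$. For some $\epsilon'>0$ we get
\[
e^{\omega/\tau}\tau^\sigma D(s(\tau)\delta+\tau\delta')=\sum_{b_1\ell+N/\ell=\omega}S_{\ell,N}\,e^{-\ell b_0}e^{-\tau|\rho|^2/2\ell}+O(e^{-\epsilon'/\tau}).
\]
The values of $\ell$ in this finite sum are distinct, and $|\rho|\ne0$. So the sum is a nonzero entire function of $\tau$, and it dominates the error term.
\end{proof}

\begin{Prop}\label{noncompact}
If $P$ is not compact, then $r$ is not constant, and no holomorphic automorphic form $\Phi$ with trivial multiplier system vanishes on $\Sigma$.
\end{Prop}

\begin{proof}
Choose a rational $y_0\in V^+$ with $D(y_0)\Phi(y_0)\ne0$, taking $\Phi=1$ for the first claim. Choose $\delta'$ as in Lemma \ref{cusp} in the plane spanned by $\delta$ and $y_0$. If $r$ were constant, $D$ would vanish on the curve $2s\tau=r^2$, contrary to the lemma.

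Suppose that $\Phi$ vanishes on $\Sigma$. Consider the points $s\delta+\tau\delta'\in\Sigma$ as $s/\tau\to\infty$. By Lemma \ref{wall} (2), $s$ increases and $\tau$ decreases strictly along this curve. We have $s\to\infty$ by Lemma \ref{extrema}, and then $\tau\to0$ by \eqref{limit}.

The hyperbolic plane of $L$ and the vectors $\delta,\delta'$ span a split rational subspace of signature $(2,2)$. The corresponding group $SL_2(\mathbb Q)^2$ acts on $(is/2\pi,i\tau/2\pi)$ by fractional linear transformations. So a rational element $g$ acts by $(s,\tau)\mapsto(s,4\pi^2/\tau)$. We restrict the Fourier expansion of $\Phi|g$ to our plane and use the Koecher principle. Up to a power of $\tau$, we find that $\Phi(s\delta+\tau\delta')$ is a nonzero convergent power series in
\[
p_1=e^{-s/h},\qquad p_2=e^{-4\pi^2/h\tau},
\]
for some integer $h>0$. Our curve lies in the zero set of this series and tends to the origin. By Puiseux's theorem, $p_1=c\,p_2^{\gamma}(1+O(p_2^{\epsilon}))$ on it, with $c,\gamma,\epsilon>0$. Taking logarithms, we contradict Lemma \ref{cusp}.
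\end{proof}

\subsection{Rank $2$ and Hilbert modular forms}
Assume that $n=2$. Then $X$ is a line, and $P$ is an interval $[0,d]$. We have
\begin{equation}\label{sine}
t_j=j\pi/d,\qquad \phi_j(u)=\sqrt{2/d}\,\sin(t_ju).
\end{equation}

\begin{Lem}\label{hyperbola}
If $n=2$, then $r$ is not constant.
\end{Lem}

\begin{proof}
Otherwise Proposition \ref{expansion} gives $x>0$ with $K_{it_j}(x)\phi_j(\hat\rho)=0$ for all $j$. Since $\phi_1(\hat\rho)\ne0$, we have $\phi_j(\hat\rho)\ne0$ on an infinite arithmetic progression of $j$. By \eqref{polar} and \eqref{phase}, the successive differences of $t_j\log(2t_j/ex)$ along this progression tend to $0$ modulo $\pi$. But these differences tend to infinity with increments tending to $0$, so they are dense modulo $\pi$.
\end{proof}

As in \cite[\S5.3]{KLZ}, coordinates along the two isotropic lines identify $\mathcal T$ with $\mathbb H^2$. A subgroup of finite index in $O_L^+$ then acts as a subgroup of finite index in $PSL_2(\mathcal O_F)$, where $F$ is a real quadratic field. With $z_j=x_j+iy_j$ and $e(z)=e^{2\pi iz}$, we have
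\[
D(z_1,z_2)=\sum_{w\in W}\det(w)\,e(a_wz_1+b_wz_2).
\]
The product $a_wb_w$ is constant. The numbers $a_w>0$ are distinct and form two geometric progressions of the same ratio. The Coxeter element acts by $(z_1,z_2)\mapsto(\lambda z_1,\lambda^{-1}z_2)$ with $\lambda\ne1$, and the reflections interchange the two factors.

\begin{Prop}\label{ranktwo}
If $n=2$, then no holomorphic automorphic form vanishes on $\Sigma$.
\end{Prop}

\begin{proof}
Suppose that one does, for a torsion-free subgroup $\Gamma$ of finite index in $PSL_2(\mathcal O_F)$. By Lemma \ref{wall} (3), $\Sigma$ lies on a unique irreducible component $Z$ of $\{G=0\}$, and $Z$ is $W$-invariant. The form vanishes on $Z$, so $Z$ is a component of the preimage of an algebraic curve in $\Gamma\backslash\mathbb H^2$.

Let $\tilde Z$ be the normalization of $Z$, and let $\Gamma_Z$ be its stabilizer in $\Gamma$. Then $Y=\Gamma_Z\backslash\tilde Z$ is a smooth algebraic curve. Both coordinates are nonconstant on $Z$, so $Y$ is hyperbolic. The two projections map $\Gamma_Z$ isomorphically onto groups $\Gamma_1,\Gamma_2\subset PSL_2(\mathbb R)$.

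\smallskip
{\em Step 1. The groups $\Gamma_j$ are not elementary.} They contain hyperbolic elements, given by a power of the Coxeter element. Suppose that a subgroup of finite index in $\Gamma_j$ fixes a boundary point, and move this point to $\infty$. Put $v=\log\operatorname{Im}z_j$ on $\tilde Z$. Then $dv$ descends to a finite cover $Y'$ of $Y$. By the Schwarz lemma it is bounded in the complete hyperbolic metric of $Y'$, which has finite area. Since $\operatorname{div}\operatorname{grad}v=-|dv|^2$, Stokes' theorem gives $dv=0$, a contradiction. In particular, each $\Gamma_j$ is discrete or dense.

\smallskip
{\em Step 2. There are nonconstant holomorphic functions $f,g$ on $\mathbb H$ with $f(z_1)=g(z_2)$ on $Z$.} By Step 1, there are $\gamma_k\in\Gamma_Z$ in infinitely many distinct cosets of $\Gamma_\infty\backslash\Gamma$. Put $N(z)=y_1y_2$. The convergence of the Eisenstein series shows that $N(\gamma_kz)\to0$ locally uniformly. Since the $a_w$ form two geometric progressions,
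\[
y_1|\partial_1D|\le2\pi\sum_wa_wy_1e^{-2\pi a_wy_1}=O(1),
\]
and likewise $y_2|\partial_2D|=O(1)$. These bounds are invariant under $PSL_2(\mathbb R)^2$, and the functions $D_k=D\circ\gamma_k$ vanish on $Z$. So a subsequence converges to a holomorphic function $D_\infty$ vanishing on $Z$. As $a_wb_w$ is constant,
\[
N(z)\,|\partial_1\partial_2D_k(z)|=4\pi^2a_wb_w\,N(\gamma_kz)\,|D_k(z)|\longrightarrow0 .
\]
Hence $D_\infty=f(z_1)-g(z_2)$.

It remains to see that $f$ is not constant; then $g$ is not constant either. Write $\gamma_k=\beta_k\theta_k$, where $\theta_k$ fixes $(i,i)$ and $\beta_k(z)=(u_kz_1+u_k',\,v_kz_2+v_k')$. Here $u_kv_k\to0$. We may assume that $\theta_k$ converges, so it is enough to consider
\[
\partial_1(D\circ\beta_k)=2\pi i\sum_w\xi_{w,k}\,a_wu_k\,e(a_wu_kz_1+b_wv_kz_2),\qquad|\xi_{w,k}|=1 .
\]
The terms with $a_wu_k\notin[1/T,T]$ contribute $o(1)$ as $T\to\infty$, uniformly in $k$. For the other terms $b_wv_k\to0$. Along a further subsequence, the sum therefore tends to $2\pi i\sum_j\xi_ja_je(a_jz_1)$, where $|\xi_j|=1$ and the $a_j$ run through a dilate of the set $\{a_w\}$. Taking mean values along a horizontal line recovers the coefficients, so this limit is not zero.

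\smallskip
{\em Step 3. The groups $\Gamma_j$ are discrete.} As $Z$ is stable under a reflection, either both coordinates are injective on $\tilde Z$ or neither is. In the first case, $\Gamma_j$ acts discontinuously on the open set $z_j(\tilde Z)$ and is discrete. In the second case, the open mapping theorem gives points $(\zeta,\omega),(\zeta',\omega)\in Z$ with $\zeta\ne\zeta'$. Then $f(\gamma\zeta)=f(\gamma\zeta')$ for all $\gamma\in\Gamma_1$. If $\Gamma_1$ were dense, this would hold for all $\gamma\in PSL_2(\mathbb R)$, and $f$ would be constant on a circle. So $\Gamma_1$ is discrete, and the same argument applies to $\Gamma_2$.

\smallskip
{\em Step 4. Conclusion.} We obtain nonconstant holomorphic maps $h_j:Y\to C_j=\Gamma_j\backslash\mathbb H$. They are surjective on fundamental groups, with the same kernel. The group $\Gamma_j$ is finitely generated, and $C_j$ has no Green function because $Y$ has no nonconstant bounded subharmonic function. So $C_j$ is an algebraic curve, and $h_j$ is algebraic by Picard's theorem.

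The maps $H_1(Y,\mathbb Z)\to H_1(C_j,\mathbb Z)$ are onto and have the same kernel. Hence the generalized Jacobians (quasi-Albanese varieties) of $C_1$ and $C_2$ are the same quotient of that of $Y$. A hyperbolic curve embeds in its generalized Jacobian. Therefore $h_2=h\circ h_1$ for an isomorphism $h$ between the smooth completions of $C_1$ and $C_2$. A point of the completion of $Y$ maps into $C_j$ exactly when a small loop around it is trivial in $\pi_1(C_j)$. This condition does not depend on $j$, so $h(C_1)=C_2$.

Lifting $h$ to $\mathbb H$, we see that $Z$ is the graph of a fractional linear transformation. Since $Z$ is stable under $(z_1,z_2)\mapsto(\lambda z_1,\lambda^{-1}z_2)$, the product $z_1z_2$ is constant on it. Thus $r$ is constant, contrary to Lemma \ref{hyperbola}.
\end{proof}

\subsection{Non-modularity of root multiplicities}

\begin{Thm}\label{nonmodular}
Let $\mathfrak g$ be a hyperbolic Kac-Moody algebra satisfying \eqref{star}, for example a symmetric one.

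(1) No nonempty open subset of $\Sigma$ lies in the divisor of an automorphic form, or in the zero set of a nonzero polynomial in the $2n$ functions $\la\alpha_i,y\ra$ and $e^{-\la\alpha_i,y\ra}$.

(2) Let $U\subset V^+$ be a nonempty open cone. Then $\psi$ is not an algebraic function on $U$. There are roots $\alpha,\beta\in U$ and $\epsilon>0$ such that
\[
(\alpha,\alpha)=(\beta,\beta)\qquad\text{and}\qquad m(k\alpha)>e^{\epsilon k}\,m(k\beta)\ \text{ for all large }k.
\]

(3) Let $b(\alpha)$, $\alpha\in\Delta^+$, be positive numbers with $\log b(\alpha)=\log m(\alpha)+o(\hgt\alpha)$, and let $\mu\in V$. Then neither
\[
q^\mu\sum_{\alpha\in\Delta^+}b(\alpha)q^\alpha\qquad\text{nor}\qquad q^\mu\prod_{\alpha\in\Delta^+}(1-q^\alpha)^{b(\alpha)}
\]
continues to an automorphic form on $\mathcal T$. The power series $\sum b(\alpha)q^\alpha$ in the variables $q^{\alpha_i}$ is not holonomic.
\end{Thm}

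\begin{proof}
(1) An analytic function which vanishes on an open subset of $\Sigma$ vanishes on all of $\Sigma$. So the first claim follows from Propositions \ref{noncompact} and \ref{ranktwo} and the last paragraph of Section \ref{Notations}.

Let $I$ be the ideal of functions vanishing on $\Sigma$ in the ring generated over $\mathbb C$ by the $\la\alpha_i,y\ra$ and the $q^{\pm\alpha_i}$. It is prime and $W$-stable. Suppose that $I\ne0$. As $W$ acts irreducibly, $\Sigma$ lies in no affine hyperplane. By Ax's theorem \cite{Ax}, the restrictions of our $2n$ functions to $\Sigma$ then have transcendence degree at least $n+\dim\Sigma=2n-1$. So $I$ is principal, say $I=(f)$.

Each $w\in W$ multiplies $f$ by a unit $cq^\beta$. Hence $W$ permutes the finitely many differences of the exponents of $q$ in $f$. No nonzero vector has a finite orbit, so we may take $f$ to be a polynomial in $y$ alone. By Zariski density, its zero set is stable under $SO(V)$. It follows that $r$ is constant, contrary to Proposition \ref{noncompact} and Lemma \ref{hyperbola}.

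(2) If $\psi$ is algebraic on $U$, then it is analytic and semialgebraic on some open ball $U'\subset U$. For $v\in U'$, the infimum defining $\psi(v)$ is attained on $\partial\Omega=\Sigma$, and only at the point $\nabla\psi(v)$. Thus
\[
\nabla\psi(U')=\{y\in\Sigma:\nabla G(y)\in\mathbb R_{>0}U'\}
\]
is a nonempty open subset of $\Sigma$ which is semialgebraic. This contradicts (1).

In particular, $\psi(v)/|v|$ is not constant on $U$. Fix a rational $\alpha\in U$. Rational points are dense on the quadric $|v|=|\alpha|$, so one of them, say $\beta\in U$, has $\psi(\beta)\ne\psi(\alpha)$. We clear denominators, interchange $\alpha$ and $\beta$ if necessary, and apply Proposition \ref{growth}.

(3) Let $y\in\Sigma$ lie in the interior of $\mathfrak D$, so that $\la\alpha,y\ra\asymp\hgt\alpha$ on $\Delta^+$. At $z=sy$, the sum $\sum b(\alpha)q^\alpha$ and the series $-\sum b(\alpha)\log(1-q^\alpha)$ are Dirichlet series with positive coefficients and abscissa of convergence $1$. By Landau's theorem, both are singular at $s=1$. If one of the two expressions were an automorphic form, every such $y$ would lie in its divisor. A convergent holonomic power series continues analytically along every path avoiding some algebraic hypersurface in the variables $q^{\alpha_i}$, and every such $y$ would lie on this hypersurface. Both conclusions contradict (1).
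\end{proof}

\begin{Rmk}
In (2), the roots $k\alpha$ and $k\beta$ lie in any given sublattice of finite index once $k$ is sufficiently divisible. So no function of the norm and of a residue class equals $m(\alpha)e^{o(|\alpha|)}$ on an open cone. This applies in particular to the absolute values of the coefficients of a vector-valued modular form, whatever their signs.
\end{Rmk}

\section{The First Maass Form}\label{sec-First}

We now compare $\Sigma$ with the hyperboloid $|y|=\kappa$, on which the first term of Proposition \ref{expansion} vanishes.

\begin{Prop}\label{sturm}
If $r\le\kappa$ on $X$, or if $r\ge\kappa$ on $X$, then $r=\kappa$ on $X$.
\end{Prop}

\begin{proof}
Suppose that $r\le\kappa$. Then $D(\kappa u)\ge0$ on $P$. By Proposition \ref{expansion} and \eqref{kappa}, we have $\int_PD(\kappa u)\phi_1(u)\,du=0$. So $G(\kappa u)=0$ in the interior of $P$, and $r=\kappa$.

Now suppose that $r\ge\kappa$. Define
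\[
B(y)=|y|^{-\sigma}K_{it_1}(|\rho||y|)\,\phi_1(y/|y|).
\]
In the coordinates $y=su$ we have $\Box=\partial_s^2+(n-1)s^{-1}\partial_s-s^{-2}\Delta_X$, where $\Delta_X\phi_1=-(\sigma^2+t_1^2)\phi_1$. Bessel's equation gives $\Box B=|\rho|^2B$. By \eqref{KG}, the vector field
\[
J=B\,\nabla D-D\,\nabla B
\]
has divergence zero. It vanishes on the walls of $\mathfrak D$, and it equals $BR\,\nabla G$ on $\Sigma$. Our assumption gives $B\ge0$ on $\Sigma\cap\mathfrak D$.

Choose smooth compactly supported functions $\chi_j\ge0$ on $X$ which increase to $1$ and satisfy $|d\chi_j|\le1/j$. We regard them as functions of $y/|y|$, and apply the divergence theorem to $\chi_jJ$ on the convex set $\Omega\cap\mathfrak D$. By \eqref{decay}, there is no contribution from $|y|\to\infty$. With an auxiliary Euclidean norm $\|\cdot\|$ and its surface measure $dS$, we obtain
\[
\int_{\Sigma\cap\mathfrak D}\chi_j\,BR\,\frac{\la\nabla G,\nabla G\ra}{\|dG\|}\,dS=-\int_{\Omega\cap\mathfrak D}\la\nabla\chi_j,J\ra\,dy .
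\]
We have $|y|\ge\kappa$ on $\Omega$, and $\phi_1,|d\phi_1|\in L^2(P)\subset L^1(P)$. So \eqref{decay} shows that the right side is $O(1/j)$. The integrand on the left is nonnegative and increases with $j$, hence it vanishes. By Lemma \ref{wall} (3), $\la\nabla G,\nabla G\ra>0$ on $\Sigma$. Therefore $K_{it_1}(|\rho|r(u))=0$ in the interior of $P$, and $r=\kappa$.
\end{proof}

Under \eqref{star}, the function $r$ is not constant, by Proposition \ref{noncompact} and Lemma \ref{hyperbola}. Combining Proposition \ref{sturm} with Lemma \ref{extrema} and Proposition \ref{growth}, we have proved:

\begin{Thm}\label{comparison}
Let $\mathfrak g$ be a symmetrizable hyperbolic Kac-Moody algebra, and let $\kappa$ be the constant \eqref{kappa} attached to the first odd Maass form of its Weyl group. Then
\[
\inf_X\psi\le\kappa\le\sup_X\psi .
\]
If \eqref{star} holds, and in particular if $\mathfrak g$ is symmetric, both inequalities are strict. In this case there are $\epsilon>0$ and nonempty open cones $U^+,U^-\subset V^+$ such that, for all but finitely many roots $\alpha$,
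\[
m(\alpha)>e^{(\kappa+\epsilon)|\alpha|}\ \text{ if }\alpha\in U^+,\qquad m(\alpha)<e^{(\kappa-\epsilon)|\alpha|}\ \text{ if }\alpha\in U^- .
\]
\end{Thm}

\section{Asymptotics for $\mathcal H(a)$, $A_1^{++}$ and $E_{10}$}\label{sec-Asym}

By \eqref{polar}, the $j$-th term of Proposition \ref{expansion} carries a factor of about $e^{-\pi t_j/2}$. When the gap $t_2-t_1$ is large, one therefore expects $\Sigma$ to be close to a hyperboloid, and $\psi$ to be close to a function of the norm. We make this precise in rank $2$.

Let $\mathcal H(a)$, $a\ge3$, be the algebra of the matrix $\left(\begin{smallmatrix}2&-a\\-a&2\end{smallmatrix}\right)$, and let $\eta=(a+\sqrt{a^2-4})/2$. Then
\[
d=\log\eta,\qquad t_1=\frac\pi{\log\eta},\qquad\rho=\frac{\alpha_1+\alpha_2}{a-2},\qquad|\rho|^2=\frac2{a-2}.
\]
The range of $a$ in the next theorem includes all the algebras corrected in \cite{KL2,KLZ}.

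\begin{Thm}\label{Ha}
For $\mathcal H(a)$ with $3\le a\le66$, and for all $v\in V^+$,
\[
\Big|\log\frac{\psi(v)}{\kappa|v|}\Big|\le\frac34\,(\log\eta)\,e^{-\pi^2/\log\eta}.
\]
\end{Thm}

\begin{proof}
Put $t=t_1$ and $\epsilon=e^{-\pi t}$, so that $\epsilon<0.095$. By Lemma \ref{extrema}, it is enough to bound $|\log(x/x_1)|$ for $x=r(u)|\rho|$. By continuity, we may assume that $0<u<d$.

Since $m(\alpha)\le2^{\hgt\alpha}$ and $\hgt\alpha=\la\alpha,\rho\ra$, we have $(\log2)\rho\in\overline\Omega$. Consecutive points of $W\hat\rho$ are at distance $d$, and $\overline\Omega$ is convex. As $d\le2\sinh(d/2)=\sqrt{a-2}$, we get
\[
x\le(\log2)|\rho|^2\cosh\frac d2=\frac{\sqrt{a+2}}{a-2}\log2\le\frac{\sqrt5\,\log2}d<\frac t2 .
\]

The point $\hat\rho$ is the midpoint of $P$. By Proposition \ref{expansion} and \eqref{sine}, the equation $D(r(u)u)=0$ reads
\[
\sum_{j\text{ odd}}(-1)^{(j-1)/2}K_{ijt}(x)\sin(jtu)=0 .
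\]
We have $|\sin(jtu)|\le j\sin(tu)$ and $\sinh(j\pi t)\ge e^{(j-1)\pi t}\sinh(\pi t)$. Also $A_{jt}(x)\le A_t(x)$ by \eqref{amp}. So \eqref{polar} gives
\[
|\sin\vartheta_t(x)|\le\sum_{k\ge1}\sqrt{2k+1}\,\epsilon^k\le1.98\,\epsilon\le\sin2\epsilon .
\]
By Proposition \ref{sturm}, the continuous function $r|\rho|$ takes the value $x_1$, at which $\sin\vartheta_t$ vanishes. Hence $|\vartheta_t(x)-\vartheta_t(x_1)|\le2\epsilon$. On $(0,t/2]$, formula \eqref{amp} gives $A_t(x)^2\le(1-x^2/t^2)^{-1/2}\le2/\sqrt3$. By the second formula in \eqref{polar},
\[
\Big|\log\frac x{x_1}\Big|\le\frac{4\epsilon}{\sqrt3\,t}=\frac{4}{\sqrt3\,\pi}\,d\,\epsilon<\frac34\,d\,\epsilon. \qedhere
\]
\end{proof}

\begin{Exa}
Numerical evaluation gives the following rounded values.
\[
\begin{array}{c||c|c|c|c}
a&3&4&5&6\\ \hline
\kappa&0.8442&0.6545&0.5519&0.4848\\ \hline
\text{bound in Theorem \ref{Ha}}&2.6\cdot10^{-5}&5.5\cdot10^{-4}&2.2\cdot10^{-3}&4.9\cdot10^{-3}
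\end{array}
\]
As a check, take $a=3$, $z=s\rho$ and $\xi=e^{-s}$. Then $q^{-\rho}D=1-2\xi+2\xi^5-2\xi^{16}+\cdots$, whose first positive zero is $\xi\approx0.550475$. This gives $r(\hat\rho)|\rho|=2s\approx1.19395$, while $x_1\approx1.19394$.
\end{Exa}

\begin{Rmk}
In the automorphic correction of $\mathcal H(5)$ given in \cite{KLZ}, the exponent of a root of norm $-2k$ is $O(e^{4\pi\sqrt k/21})$, which is $O(e^{0.43|\alpha|})$. By Theorem \ref{Ha}, the multiplicities of $\mathcal H(5)$ itself grow faster than $e^{0.55|\alpha|}$. So these exponents are differences of much larger even and odd multiplicities, and they are not upper bounds for $m(\alpha)$.
\end{Rmk}

\begin{Exa}
For $A_1^{++}$ we have $W\cong PGL_2(\mathbb Z)$ \cite{FF} and $|\rho|^2=23/2$. The $\phi_j$ are the odd Maass cusp forms for $SL_2(\mathbb Z)$, and $t_1=9.533695\ldots$ \cite{BSV}. Numerically, $x_1\approx6.084$ and $\kappa\approx1.794$. On the other hand,
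\[
\log p\big(1-(\alpha,\alpha)/2\big)\sim\frac\pi{\sqrt3}\,|\alpha|,\qquad\frac\pi{\sqrt3}\approx1.814 .
\]
By Theorem \ref{comparison}, there is an open cone in which $m(\alpha)<p(1-(\alpha,\alpha)/2)^{0.99}$ for all large roots, and another in which $m(\alpha)>p(1-(\alpha,\alpha)/2)^{0.98}$.

The theorem can also be read in the other direction, because $x_1$ increases with $t_1$. Frenkel's bound \cite{Le} implies $x_1<\pi\sqrt{23/6}$, which numerically gives $t_1<9.62$. Thus an inequality between root multiplicities and partitions bounds the spectral parameter of the first Maass cusp form to within one percent.
\end{Exa}

\begin{Exa}
For $E_{10}$ we have $|\rho|^2=1240$. By a result of Borcherds \cite{Bo1}, $m(\alpha)$ is at most the number of partitions of $1-(\alpha,\alpha)/2$ in nine colors. Hence $\psi\le\pi\sqrt3$ on $X$, and Theorem \ref{comparison} gives $x_1<\pi\sqrt{3720}$. Numerically, this yields $t_1<203$ for the ground state of the quantum billiard of \cite{KKN}.
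\end{Exa}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.

\bibitem{BB} W. L. Baily and A. Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. \textbf{84} (1966), 442--528.

\bibitem{BP} Y. Baryshnikov and R. Pemantle, \emph{Asymptotics of multivariate sequences, part III: Quadratic points}, Adv. Math. \textbf{228} (2011), 3127--3206.

\bibitem{BSV} A. R. Booker, A. Str\"ombergsson and A. Venkatesh, \emph{Effective computation of Maass cusp forms}, Int. Math. Res. Not. (2006), Art. ID 71281.

\bibitem{Bo1} R. E. Borcherds, \emph{Vertex algebras, Kac-Moody algebras, and the Monster}, Proc. Nat. Acad. Sci. U.S.A. \textbf{83} (1986), 3068--3071.

\bibitem{Bo2} R. E. Borcherds, \emph{Monstrous moonshine and monstrous Lie superalgebras}, Invent. Math. \textbf{109} (1992), 405--444.

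\bibitem{CFL} L. Carbone, W. Freyn and K.-H. Lee, \emph{Dimensions of imaginary root spaces of hyperbolic Kac-Moody algebras}, Contemp. Math. \textbf{623} (2014); arXiv:1305.3318.

\bibitem{FF} A. J. Feingold and I. B. Frenkel, \emph{A hyperbolic Kac-Moody algebra and the theory of Siegel modular forms of genus $2$}, Math. Ann. \textbf{263} (1983), 87--144.

\bibitem{Fr} I. B. Frenkel, \emph{Representations of Kac-Moody algebras and dual resonance models}, Lectures in Appl. Math. \textbf{21}, Amer. Math. Soc., 1985, 325--353.

\bibitem{Ga} L. G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem{GN} V. A. Gritsenko and V. V. Nikulin, \emph{Siegel automorphic form corrections of some Lorentzian Kac-Moody Lie algebras}, Amer. J. Math. \textbf{119} (1997), 181--224.

\bibitem{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third ed., Cambridge University Press, 1990.

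\bibitem{KMW} V. G. Kac, R. V. Moody and M. Wakimoto, \emph{On $E_{10}$}, Differential geometrical methods in theoretical physics, Kluwer, 1988, 109--128.

\bibitem{KP} V. G. Kac and D. H. Peterson, \emph{Infinite-dimensional Lie algebras, theta functions and modular forms}, Adv. Math. \textbf{53} (1984), 125--264.

\bibitem{KM} S.-J. Kang and D. J. Melville, \emph{Rank $2$ symmetric hyperbolic Kac-Moody algebras}, Nagoya Math. J. \textbf{140} (1995), 41--75.

\bibitem{KL1} H. H. Kim and K.-H. Lee, \emph{Root multiplicities of hyperbolic Kac-Moody algebras and Fourier coefficients of modular forms}, Ramanujan J. \textbf{32} (2013), 329--352.

\bibitem{KL2} H. H. Kim and K.-H. Lee, \emph{Rank $2$ symmetric hyperbolic Kac-Moody algebras and Hilbert modular forms}, arXiv:1209.1860.

\bibitem{KLZ} H. H. Kim, K.-H. Lee and Y. Zhang, \emph{Weakly holomorphic modular forms and rank two hyperbolic Kac-Moody algebras}, arXiv:1309.5095.

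\bibitem{KKN} A. Kleinschmidt, M. Koehn and H. Nicolai, \emph{Supersymmetric quantum cosmological billiards}, arXiv:0907.3048.

\bibitem{Le} G. B. Legros, \emph{A proof of Frenkel's bound for the hyperbolic Kac-Moody Lie algebra $A_1^{++}$}, arXiv:2609.35325.

\bibitem{LM} J. Lepowsky and R. V. Moody, \emph{Hyperbolic Lie algebras and quasi-regular cusps on Hilbert modular surfaces}, Math. Ann. \textbf{245} (1979), 63--88.

\bibitem{Ni} P. Niemann, \emph{Some generalized Kac-Moody algebras with known root multiplicities}, Mem. Amer. Math. Soc. \textbf{157} (2002), no. 746.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST handbook of mathematical functions}, Cambridge University Press, 2010.

\bibitem{Se} A. Selberg, \emph{Harmonic analysis and discontinuous groups in weakly symmetric Riemannian spaces with applications to Dirichlet series}, J. Indian Math. Soc. \textbf{20} (1956), 47--87.

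\end{thebibliography}

\end{document}
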